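\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\et}{{\mathrm{et}}}
\newcommand{\nis}{{\mathrm{nis}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title{Relative Cartier Divisors and Hensel's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadhu and Weibel proved that the group $\cI(A,B)$ of invertible
$A$-submodules of $B$ is a contracted functor, and identified its
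contraction. We give a short direct proof, which does not use the
corresponding theorem for the Picard group. It rests on a factorization
of Laurent polynomials supplied by Hensel's lemma.
\end{abstract}

\keywords{Relative Cartier divisor, contracted functor, hensel local ring}
\subjclass[2020]{13B02, 13J15, 14C22}

\maketitle

\section{Introduction}

If $A\subset B$ are commutative rings, the invertible $A$-submodules of
$B$ form a group $\cI(A,B)$, introduced by Roberts and Singh \cite{RS}.
There is a similar group $\cI(f)$ for every \emph{faithful affine} map
of schemes $f:X\to S$, meaning an affine map for which
$\cO_S\to f_*\cO_X$ is injective. Ring extensions are the case
$S=\Spec A$, $X=\Spec B$. Sadhu and Weibel \cite{SW} determined what
happens to this group when a variable and its inverse are adjoined. In
the language of Bass, recalled in Section \ref{sec:I}, their result reads
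as follows.

\begin{theorem}[Sadhu--Weibel]\label{main}
Let $f:X\to S$ be a faithful affine map.

\textup{(a)} The functor $\cI$ is contracted, and there are natural
isomorphisms
\begin{gather*}
L\cI(f)\cong H^0_\et(S,f_*\Z/\Z)\cong H^0_\nis(S,f_*\Z/\Z),\\
\cI(f[t,1/t])\cong\cI(f)\oplus N\cI(f)\oplus N\cI(f)\oplus L\cI(f).
\end{gather*}

\textup{(b)} The maps $L\cI(f)\to L\cI(f[t])\to L\cI(f[t,1/t])$ are
isomorphisms.
\end{theorem}

This comprises Theorem 1.1 of \cite{SW} and its scheme version,
Theorem 5.2. We reprove it in Theorems \ref{thm:a} and \ref{thm:b} below.

The argument in \cite{SW}, the only earlier one we know of, places
$\cI$ in an exact sequence between units and Picard groups. It then
appeals to the main results of Weibel's paper \cite{W}: $\Pic$ is
contracted, $L\Pic$ vanishes on hensel local rings,
$L\Pic=H^1_\et(-,\Z)$, and $NL\Pic=LL\Pic=0$. A comparison of triangles
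in the derived category identifies $L\cI$, and a further step produces
the splitting.

None of this is needed here. Multiplication of submodules gives a natural
map from the four summands to $\cI(f[t,1/t])$, and we check on stalks that
it is bijective. So let $(A,\fm)$ be hensel local. An invertible
$A[t,1/t]$-submodule of $B[t,1/t]$ need not be principal, but it is
generated by elements $u$ which divide Laurent polynomials congruent to
$1$ modulo $\fm$. Each such $u$ is uniquely a product $u_0u_+u_-$ of an
invertible monomial and of polynomials in $t$ and in $1/t$ with constant
term $1$. The $u_+$ and the $u_-$ generate the two $N\cI$ components of
the submodule, and $u_0$ gives the other two. Part (b) follows by
expanding in powers of $t-1$.

Apart from basic commutative algebra, we quote only Hensel's lemma and
three general facts about the \'etale and Nisnevich sites: descent,
the description of stalks, and invariance under nilpotent thickenings.
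Each is stated where it is used.

Several ingredients have earlier sources. The passage to hensel local
rings is used in \cite{W} and \cite{SW}, and our splitting $n\mapsto t^n$
is the one that \cite{SW} derives from Bass. The factorization
$u=u_0u_+u_-$ is an algebraic form of Wiener--Hopf factorization, modelled
on Bass' description of the units of a Laurent polynomial ring
\cite[XII.7.8]{Bass}. Its relatives include Gilmer and Heinzer's
description of the divisors of monic polynomials \cite{GH}, and the
henselian preparation theorems of Bouthier--\v{C}esnavi\v{c}ius
\cite[3.1.2]{BC} and Moret-Bailly \cite{MB}; as in \cite{MB}, the factor
we want comes from a finite flat quotient. The idea of studying an
invertible module through the factors of the entries of a rank one matrix
is taken from Coquand's proof of the Traverso--Swan theorem \cite{Coq}.

Section \ref{sec:I} contains the definitions. The factorization is
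established in Section \ref{sec:factor} and applied to submodules in
Section \ref{sec:hensel}. Sections \ref{sec:main} and \ref{sec:vanish}
deduce the two parts of Theorem \ref{main}.

\section{Relative Cartier divisors}\label{sec:I}

Rings are commutative and unital. Faithful affine maps form a category
whose morphisms are commutative squares, and they are stable under flat
base change. We write $f_U$ for the base change of $f:X\to S$ along
$U\to S$, and $f[t]$, $f[1/t]$, $f[t,1/t]$ for the maps obtained by
adjoining the indicated variables to both $X$ and $S$.

An $\cO_S$-submodule $I$ of $f_*\cO_X$ is \emph{invertible} if $IJ=\cO_S$
for some submodule $J$, which is then unique and is written $I^{-1}$.
These submodules form the group $\cI(f)$ under multiplication; it is made
functorial by extending submodules. Note that
\begin{equation}\label{eq:equal}
I\subset I'\ \text{ and }\ I^{-1}\subset (I')^{-1}
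\quad\text{imply}\quad I=I'.
\end{equation}

For an invertible $A$-submodule $I$ of $B$, we may choose finitely many
$x_i\in I$ and $y_i\in I^{-1}$ such that
\begin{equation}\label{eq:gens}
x_iy_j\in A\ \text{ for all $i,j$},\qquad \textstyle\sum x_iy_i=1.
\end{equation}
Since $w=\sum(wy_i)x_i$, the $x_i$ generate $I$, and likewise the $y_i$
generate $I^{-1}$. Conversely, any elements satisfying \eqref{eq:gens}
generate a pair of inverse submodules. If $A$ is local then some $x_iy_i$
is a unit of $A$ and $I=x_iA$, so that $\cI(A,B)=B^\times/A^\times$. For
the same reason every $I$ in $\cI(f)$ is locally generated by a unit of
$f_*\cO_X$. In particular it is quasi-coherent, so the two definitions
agree when $S$ is affine.

\begin{lemma}\label{sheaf}
\textup{(a)} $\cI$ preserves filtered colimits of ring extensions.

\textup{(b)} $U\mapsto\cI(f_U)$ is an \'etale sheaf on $S$.
\end{lemma}

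\begin{proof}
(a) A system \eqref{eq:gens} in the colimit comes from one at some finite
stage. By \eqref{eq:equal}, it defines the identity element exactly when
all the $x_i$ and $y_i$ lie in $A$; if this holds in the colimit, it holds
at a finite stage.

(b) By descent \cite[Tag 023T]{Stacks}, quasi-coherent subsheaves of a
given quasi-coherent sheaf glue uniquely along \'etale covers. Thus a
compatible family of invertible submodules on a cover of $U$ glues to a
submodule $I$, and the family of inverses glues to a submodule $J$. The
equation $IJ=\cO_U$ holds because it holds on the cover.
\end{proof}

\begin{definition}[Bass {\cite[XII]{Bass}}]
The group $L\cI(f)$ is the cokernel of the map $(I,J)\mapsto IJ^{-1}$ in
the sequence
\begin{equation}\label{eq:Bass}
1\to\cI(f)\to\cI(f[t])\times\cI(f[1/t])\to\cI(f[t,1/t])\to L\cI(f)\to1,
\end{equation}
which begins with the diagonal map. To say that $\cI$ is
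\emph{contracted} means that \eqref{eq:Bass} is always exact, and that the
map onto $L\cI(f)$ has a section natural in $f$. The group $N\cI(f)$ is
the kernel of the map $\cI(f[t])\to\cI(f)$ given by $t\mapsto1$.
\end{definition}

It is more convenient to use the kernels $N_+(f)\subset\cI(f[t])$ of
$t\mapsto0$ and $N_-(f)\subset\cI(f[1/t])$ of $1/t\mapsto0$. A change of
variable identifies each of them with $N\cI(f)$, and
\begin{equation}\label{eq:N}
\cI(f[t])=\cI(f)\times N_+(f),\qquad \cI(f[1/t])=\cI(f)\times N_-(f).
\end{equation}

\section{Factoring Laurent polynomials}\label{sec:factor}

In this section and the next, $A$ is a hensel local ring with maximal
ideal $\fm$. We call $P\in A[t]$ \emph{distinguished} if it is monic and
congruent to a power of $t$ modulo $\fm$. We use Hensel's lemma
\cite[Tag 04GG]{Stacks} in the following form: a polynomial congruent to
$t^d$ modulo $\fm$ is a product $PQ$, with $P$ distinguished of degree $d$
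and $Q\in1+\fm[t]$. Observe that
\begin{equation}\label{eq:comax}
(P,Q)=A[t]\quad\text{whenever $P$ is distinguished and $Q\in1+\fm[t]$},
\end{equation}
by Nakayama's lemma applied to the finite $A$-module $A[t]/(P,Q)$.

\begin{definition}
For an $A$-algebra $C$, let $W(C)$ be the multiplicative monoid of all
elements of $C[t,1/t]$ which divide an element of $1+\fm[t,1/t]$. It has
the following three submonoids.
\begin{itemize}
\item $W_0(C)$ is the group of monomials $ct^n$, where $c\in C^\times$ and
$n$ belongs to the group $H^0(C,\Z)$ of locally constant functions
$\Spec C\to\Z$. Thus $W_0(C)\cong C^\times\times H^0(C,\Z)$.
\item $W_+(C)$ consists of the polynomials with constant term $1$ which
divide, in $C[t]$, an element of $1+t\,\fm[t]$.
\item $W_-(C)$ is defined like $W_+(C)$, with $1/t$ in place of $t$.
\end{itemize}
\end{definition}

\begin{proposition}\label{factor}
Every $x\in W(C)$ is uniquely a product $x=x_0x_+x_-$, with
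$x_0\in W_0(C)$ and $x_\pm\in W_\pm(C)$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Suppose that $ct^nx_+x_-=c't^{n'}x'_+x'_-$. After
splitting $C$ into finitely many nonzero factors, we may assume that $n$
and $n'$ are constant. For large $k$,
\[
p=t^{k+n}x_-\quad\text{and}\quad p'=t^{k+n'}x'_-
\]
are monic polynomials dividing distinguished ones, and
$p\cdot cx_+=p'\cdot c'x'_+$. By \eqref{eq:comax}, $p$ is comaximal with
$c'x'_+$, so $p$ divides $p'$. By symmetry $p=p'$. Hence $n=n'$,
$x_-=x'_-$ and $cx_+=c'x'_+$, and constant terms show that $c=c'$.

\emph{Existence.} Choose $y$ with $xy\in1+\fm[t,1/t]$. After multiplying
$x$ and $y$ by powers of $t$ and applying Hensel's lemma, we may assume
that
\[
x,y\in C[t],\qquad xy=PQ,
\]
with $P$ distinguished of degree $d$ and $Q\in1+\fm[t]$.

For every $C$-module $M$, both $P$ and $Q$ act injectively on $M[t]$, as
one sees from the highest and the lowest coefficient respectively. Hence
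so does $x$. This says that $\operatorname{Tor}_1^C(C[t]/(x),M)=0$, so
$C[t]/(x)$ is flat over $C$. By \eqref{eq:comax},
\[
C[t]/(x)=D\times C[t]/(x,Q),\qquad\text{where } D=C[t]/(x,P).
\]
Thus the $C$-module $D$ is flat. It is also finitely presented, being the
cokernel of $x$ on the free module $C[t]/(P)$, so it is projective.

Splitting $C$ into finitely many nonzero factors, we may assume that $D$
has constant rank $r$. Let $p$ be the characteristic polynomial of $t$
acting on $D$. By Cayley--Hamilton there is a surjection $C[t]/(p)\to D$,
and it is an isomorphism because both sides are projective of rank $r$.
So $(x,P)=(p)$. Write $x=pq$ and $P=pp'$. Cancelling the monic polynomial
$p$ gives
\[
(q,p')=C[t],\qquad qy=p'Q,
\]
and therefore $q$ divides $Q$. In particular $c=q(0)$ is a unit, and
\[
x=(ct^r)\cdot(q/c)\cdot(t^{-r}p).
\]
Here $q/c$ divides $Q/Q(0)$ in $C[t]$, and $t^{-r}p$ divides $t^{-d}P$ in
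$C[1/t]$, so they lie in $W_+(C)$ and $W_-(C)$. Since $P$ and $Q$ were
chosen before $C$ was split, the factorizations over the factors of $C$
combine to give one over $C$.
\end{proof}

\begin{corollary}\label{inA}
Let $A\subset B$. If $x,y\in W(B)$ then $(xy)_0=x_0y_0$ and
$(xy)_\pm=x_\pm y_\pm$. If $a\in W(A)$, then its factors in $W(B)$ satisfy
$a_0\in W_0(A)$ and $a_\pm\in A[t^{\pm1}]$.
\end{corollary}

Here and below, $A[t^{\pm1}]$ means $A[t]$ or $A[1/t]$ according to the
sign.

\begin{proof}
Both statements follow from uniqueness over $B$; for the second, first
factor $a$ over $A$.
\end{proof}

\section{Hensel local rings}\label{sec:hensel}

We now fix an extension $f:A\hookrightarrow B$ of the hensel local ring
$A$, and set $R=A[t,1/t]$, $R_+=A[t]$ and $R_-=A[1/t]$.

\begin{lemma}\label{pair}
Let $\Lambda$ be one of $R$, $R_+$, $R_-$. For every $I$ in
$\cI(\Lambda,\Lambda\otimes_AB)$ there are $x\in I$ and $y\in I^{-1}$ with
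$xy\in1+\fm\Lambda$.
\end{lemma}

\begin{proof}
Choose $x_i$ and $y_i$ as in \eqref{eq:gens}. The entries of the matrix
$(x_iy_j)$ generate the unit ideal, so its Smith normal form over the
principal ideal domain $\Lambda/\fm\Lambda$ has first entry $1$. Hence
there are $a_i,b_j\in\Lambda$ with $\sum a_i(x_iy_j)b_j\in1+\fm\Lambda$.
Take $x=\sum a_ix_i$ and $y=\sum b_jy_j$.
\end{proof}

\begin{proposition}\label{local}
The homomorphism
\[
W_0(B)/W_0(A)\times N_+(f)\times N_-(f)\longrightarrow\cI(f[t,1/t])
\]
sending $(g,I_+,I_-)$ to $gI_+I_-R$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} Given $I$ with inverse $J$, choose $x\in I$ and
$y\in J$ as in Lemma \ref{pair}. Let $u$ range over $x+\fm I$, and let $v$
range over $y+\fm J$. The elements $u$ generate $I$, because their span
contains $x$ and $\fm I$, and $w=(wy)x+(1-xy)w$ for every $w\in I$.
Similarly the elements $v$ generate $J$.

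Every product $uv$ lies in $1+\fm R$. So $u,v\in W(B)$ and $uv\in W(A)$,
and Corollary \ref{inA} gives
\begin{equation}\label{eq:uv}
u_0v_0\in R^\times,\qquad u_+v_+\in R_+,\qquad u_-v_-\in R_-.
\end{equation}
The first relation shows that all the $u_0$ lie in $x_0R^\times$ and all
the $v_0$ lie in $x_0^{-1}R^\times$. Let $I_\pm$ be the $R_\pm$-submodule
of $B[t^{\pm1}]$ generated by the $u_\pm$, and let $J_\pm$ be the one
generated by the $v_\pm$. Then
\begin{equation}\label{eq:incl}
I\subset x_0I_+I_-R,\qquad J\subset x_0^{-1}J_+J_-R.
\end{equation}

By \eqref{eq:uv}, $\fa_\pm=I_\pm J_\pm$ is an ideal of $R_\pm$.
Multiplying the two inclusions \eqref{eq:incl} gives
$R\subset\fa_+\fa_-R\subset\fa_+R$, so $\fa_+$ contains a power of $t$. It
also contains $x_+y_+$, which has constant term $1$. Hence $\fa_+=R_+$,
and in the same way $\fa_-=R_-$. Thus $I_\pm$ is invertible, with inverse
$J_\pm$, and it belongs to $N_\pm(f)$ because its generators have constant
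term $1$. Now \eqref{eq:incl} and \eqref{eq:equal} give $I=x_0I_+I_-R$.

\emph{Injectivity.} Suppose that $gI_+I_-R=R$. By Lemma \ref{pair} there
are $x_\pm\in I_\pm$ and $y_\pm\in I_\pm^{-1}$ with
$x_\pm y_\pm\in1+\fm R_\pm$. Since $I_\pm\in N_\pm(f)$, the constant terms
of $x_\pm$ and $y_\pm$ lie in $A$. They are units of $A$ because their
product is, so we may rescale to make them $1$. Then
$x_\pm,y_\pm\in W_\pm(B)$.

The elements $gx_+x_-$ and $g^{-1}y_+y_-$ lie in $R$, and their product
lies in $1+\fm R$, so both belong to $W(A)$. By Corollary \ref{inA},
$g\in W_0(A)$ and $x_\pm,y_\pm\in R_\pm$. In particular $y_+$ is a unit of
$A[[t]]$. As $I_+y_+\subset A[t]$, it follows that
\[
I_+\subset A[[t]]\cap B[t]=R_+.
\]
Using $x_+$ instead, we get $I_+^{-1}\subset R_+$. So $I_+=R_+$ by
\eqref{eq:equal}, and symmetrically $I_-=R_-$.
\end{proof}

\section{Main Theorem}\label{sec:main}

Let $f:X\to S$ be faithful affine, and let $\tau$ be either the \'etale or
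the Nisnevich topology on $S$. By Lemma \ref{sheaf}(b), applied to $f$,
$f[t]$, $f[1/t]$ and $f[t,1/t]$, the groups $\cI(f_U)$, $N_\pm(f_U)$ and
$\cI(f_U[t,1/t])$ form $\tau$-sheaves as $U$ varies.

A section of $f_*\Z$ over $U$ is a locally constant function $n$ on
$X\times_SU$. The unit $t^n$ generates an element of $\cI(f_U[t,1/t])$,
which is the identity if $n$ is constant. Sheafifying, we get a map from
the quotient $\tau$-sheaf $f_*\Z/\Z$ to the sheaf
$U\mapsto\cI(f_U[t,1/t])$, which we write as
$\sigma\mapsto\langle t^\sigma\rangle$. It is natural in $f$: a section
$\sigma$ is represented by functions $n_i$ on a cover, and both the cover
and the units $t^{n_i}$ may be pulled back along any morphism $f'\to f$.

\begin{theorem}\label{thm:a}
The natural homomorphism
\[
\mu:\cI(f)\times N_+(f)\times N_-(f)\times H^0_\tau(S,f_*\Z/\Z)
\longrightarrow\cI(f[t,1/t]),
\]
sending $(I_0,I_+,I_-,\sigma)$ to $I_0I_+I_-\langle t^\sigma\rangle$, is
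an isomorphism. Consequently, Theorem \ref{main}\textup{(a)} holds.
\end{theorem}

\begin{proof}
The map $\mu$ comes from a map of $\tau$-sheaves by taking global
sections. A map of $\tau$-sheaves is an isomorphism if it is one on all
stalks. The stalks are taken at the strict henselizations (for
$\tau=\et$) or the henselizations (for $\tau=\nis$) of the local rings of
\'etale $S$-schemes. In either case the ring in question is a hensel local
ring $A=\varinjlim A_\lambda$, where the $\Spec A_\lambda$ form a filtered
system of \'etale $S$-schemes, and the stalk of a sheaf is the colimit of
its sections over the $\Spec A_\lambda$.

Write $X\times_S\Spec A=\Spec B$; then $A\subset B$ by flatness. Since
idempotents commute with filtered colimits, the stalk of $f_*\Z/\Z$ is
$H^0(B,\Z)/\Z$. By Lemma \ref{sheaf}(a), the other stalks are the values
of the corresponding functors on $A\subset B$. Moreover,
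\[
\cI(A,B)\times H^0(B,\Z)/\Z=B^\times/A^\times\times H^0(B,\Z)/\Z
=W_0(B)/W_0(A).
\]
So the map on stalks is the isomorphism of Proposition \ref{local}, and
$\mu$ is an isomorphism.

In terms of \eqref{eq:N} and $\mu$, the middle map of \eqref{eq:Bass} is
\[
\bigl((I_0,I_+),(J_0,J_-)\bigr)\longmapsto(I_0J_0^{-1},I_+,J_-^{-1},0).
\]
Its kernel is the diagonal copy of $\cI(f)$, and its cokernel is
$H^0_\tau(S,f_*\Z/\Z)$. Hence \eqref{eq:Bass} is exact and
$L\cI(f)\cong H^0_\tau(S,f_*\Z/\Z)$ for both choices of $\tau$. The map
$\sigma\mapsto\langle t^\sigma\rangle$ is a natural section, and $\mu$ is
the asserted decomposition.
\end{proof}

\section{The vanishing of $NL\cI$ and $LL\cI$}\label{sec:vanish}

It remains to prove Theorem \ref{main}(b). We identify $L\cI(f)$ with
$H^0_\et(S,f_*\Z/\Z)$, and call the new variable $z$, since $t$ is in use.

\begin{theorem}\label{thm:b}
If $f'$ is $f[z]$ or $f[z,1/z]$, then $L\cI(f)\to L\cI(f')$ is an
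isomorphism.
\end{theorem}

\begin{proof}
Setting $z=1$ gives a left inverse, so it suffices to show that a section
$\sigma\in L\cI(f')$ which vanishes at $z=1$ is zero. This is a local
question on $S$, so we may assume that $f$ and $f'$ are ring extensions
$A\subset B$ and $A'\subset B'$. For $m\ge1$, let $f_m$ be the extension
$A'/(z-1)^m\subset B'/(z-1)^m$; thus $f_1=f$.

Base change along a nilpotent closed immersion is an equivalence of
\'etale sites \cite[Tag 039R]{Stacks}, and it does not change underlying
topological spaces. It therefore identifies $(f_m)_*\Z/\Z$ with
$f_*\Z/\Z$, so $L\cI(f_m)\to L\cI(f)$ is an isomorphism. Hence $\sigma$
vanishes in $L\cI(f_m)$ for every $m$. By naturality,
$I=\langle t^\sigma\rangle$ becomes trivial in every $\cI(f_m[t,1/t])$,
so that
\[
I\subset A'[t,1/t]+(z-1)^mB'[t,1/t]\qquad\text{for all }m.
\]
The image in $B'[t,1/t]/A'[t,1/t]$ of an element of $I$ is thus a Laurent
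polynomial in $z$, with coefficients in $(B/A)[t,1/t]$, which is divisible
by every power of $z-1$. It must be zero, because the highest and lowest
exponents in a nonzero multiple of $(z-1)^m$ differ by at least $m$.
Hence $I\subset A'[t,1/t]$. The same argument applies to
$I^{-1}=\langle t^{-\sigma}\rangle$, so $I$ is trivial by
\eqref{eq:equal}. By Theorem \ref{thm:a}, $\sigma=0$.
\end{proof}

\end{document}
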